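\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}} \def\bbZ{{\mathbb Z}}
\def\GL{{\rm GL}} \def\Irr{{\rm Irr}} \def\wt{{\rm wt}}
\def\one{{\mathbf 1}} \def\m{{\mathfrak m}} \def\fa{{\mathfrak a}}

\begin{document}

\title{Extremal Jacquet modules and a question of Lapid and Tadi\'c}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper starts from three earlier results. (1) In \cite{Z}, Zelevinsky parametrized the irreducible representations of $p$-adic general linear groups by multisegments. (2) In \cite{T}, Tadi\'c computed the Jacquet modules of an induced representation $\pi\rtimes\sigma$ of a classical group from those of $\pi$ and $\sigma$. (3) In \cite{LT}, Lapid and Tadi\'c attached to $\pi$ the representation $\pi_+$ given by its segments of positive exponent. For supercuspidal $\sigma$, and under restrictions on $\pi$ or $\sigma$, they proved that $\pi\rtimes\sigma$ is irreducible if and only if $\pi_+\times\tilde\pi_+$ is. They left open whether the latter condition is necessary in general. We prove that it is, for all irreducible $\pi$ and $\sigma$. This follows from a formula for the extremal part of the Jacquet module of $\pi\rtimes\sigma$, which holds for a whole cone of weight functions and has an analogue for every connected reductive $p$-adic group.
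\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $G_n$, $n\geqslant 0$, be a tower of symplectic, orthogonal or unitary groups over a $p$-adic field. Its maximal Levi subgroups have the form $\GL_k\times G_{n-k}$. As usual, $\times$ and $\rtimes$ denote normalized parabolic induction for general linear groups and for classical groups. A basic problem is to decide when $\pi\rtimes\sigma$ is irreducible, for irreducible $\pi$ and $\sigma$, and to reduce this as far as possible to general linear groups.

In \cite{Z}, Zelevinsky showed that the irreducible representations of general linear groups are the representations $Z(\m)$, where $\m$ runs over the multisegments. Each segment has a real exponent, and sorting the segments by the sign of the exponent gives $\m=\m_++\m_0+\m_-$. For $\pi=Z(\m)$ we put
$$\pi_+=Z(\m_+),\qquad \pi_0=Z(\m_0),\qquad \tilde\pi_+=(\tilde\pi)_+,$$
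where $\tilde\pi$ is the conjugate dual of $\pi$.

In \cite{T}, Tadi\'c put the geometric lemma of Bernstein and Zelevinsky \cite{BZ} into an explicit form for classical groups. Up to semisimplification, the Jacquet modules of $\pi\rtimes\sigma$ add up to
$$\sum(\pi_1\times\sigma_1\times\tilde\pi_3)\otimes(\pi_2\rtimes\sigma_2),$$
where $\pi_1\otimes\pi_2\otimes\pi_3$ and $\sigma_1\otimes\sigma_2$ run over the constituents of the Jacquet modules of $\pi$ and $\sigma$.

In \cite{LT}, Lapid and Tadi\'c studied the case of supercuspidal $\sigma$. Let $S_\sigma$ be the set of supercuspidal $\rho$ such that $\rho\rtimes\sigma$ is reducible. They proved that $\pi\rtimes\sigma$ is reducible if the supercuspidal support of $\pi$ meets $S_\sigma$. If it does not, they proved that $\pi\rtimes\sigma$ is irreducible exactly when $\pi_+\times\tilde\pi_+$ is, in two situations \cite[Theorem 1.2]{LT}. In the first, $\pi$ is a ladder representation. In the second, $\pi$ is supported on the line of some $\rho\in S_\sigma$ whose exponent has absolute value at most $1$. They observed that the condition is not sufficient in general, and wrote that they do not know whether it is always necessary.

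We answer this question by isolating one term of Tadi\'c's formula. Let $c$ be a real function on the supercuspidal representations of general linear groups with $c(\rho)+c(\tilde\rho)\leqslant 0$. We attach to $c$ canonical embeddings $\pi\hookrightarrow\pi^+\times\pi^0\times\pi^-$ and $\sigma\hookrightarrow\sigma^+\rtimes\sigma^0$ with irreducible factors, and an exact functor $J_h$, which is the summand of the Jacquet functor on which $c$ is as large as possible. Precise definitions are in Section 3.

\begin{theorem}\label{intro}
For all irreducible $\pi$ and $\sigma$, we have
$$J_h(\pi\rtimes\sigma)\simeq(\pi^+\times\sigma^+\times\widetilde{\pi^-})\otimes(\pi^0\rtimes\sigma^0).$$
The functor $J_h$ gives a multiplicity preserving bijection from the irreducible subquotients of $\pi\rtimes\sigma$ which it does not annihilate to the irreducible subquotients of the right hand side.
\end{theorem}

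Taking for $c$ the exponent, we obtain the following answer. Here $\ell$ denotes the length.

\begin{corollary}\label{answer}
For all irreducible $\pi$ and $\sigma$, we have
$$\ell(\pi\rtimes\sigma)\geqslant\ell(\pi_+\times\sigma^+\times\tilde\pi_+)\,\ell(\pi_0\rtimes\sigma^0).$$
In particular, if $\pi\rtimes\sigma$ is irreducible, then $\pi_+\times\tilde\pi_+$ is irreducible.
\end{corollary}

There is no hypothesis on the support of $\pi$, and $\sigma$ need not be supercuspidal. Other choices of $c$ give further necessary conditions. We do not obtain a sufficient condition.

The proof is elementary, and the idea of selecting an extremal term of a Jacquet module is not new. For the Langlands data it appears in \cite[Chapter XI]{BW} and in the work of Ban and Jantzen \cite{BJ}. For sets of supercuspidal representations it underlies the derivatives of Jantzen \cite{J} and M\'inguez \cite{M}, which are used in \cite{LT}. For linear functions on the root lattice it is the basis of the cuspidal decompositions for quiver Hecke algebras, see Tingley and Webster \cite{TW}. What we add is a version for classical groups with an arbitrary $c$, and the computation of its value on $\pi\rtimes\sigma$ for arbitrary irreducible $\pi$ and $\sigma$.

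Section 2 recalls Jacquet functors, the geometric lemma and multisegments, and introduces weights. In Section 3 we first study the functor on the left hand side of the formula. We then construct the representations on the right hand side, and compare the two sides by the geometric lemma. The last subsections contain the proofs of Theorem \ref{intro} and Corollary \ref{answer}, and the analogue for arbitrary reductive groups.

\section{Operations on representations of classical groups, a brief review}

Let $F$ be a non-archimedean local field of characteristic $0$, and let $E$ be $F$ or a quadratic extension of $F$. As in \cite[Section 3]{LT}, we fix an anisotropic $\pm$-hermitian space over $E$, and let $G_n$ be the isometry group of its sum with $n$ hyperbolic planes. We write $\GL_k$ for $\GL_k(E)$. All representations are complex, smooth and of finite length.

\subsection{Induction and Jacquet functors}\

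This subsection fixes notation and lists the general facts that we use, see \cite{BZ,LT}.

Let $\Irr\,\GL$ and $\Irr\,G$ be the sets of irreducible representations of all the groups $\GL_k$ and of all the groups $G_n$. A representation of $\GL_k$ has degree $k$, and $\one$ is the irreducible representation of $\GL_0$. For a representation $\pi$ of $\GL_k$, we put $\tilde\pi(g)=\pi({}^t\bar g^{-1})$, where the bar is the Galois involution of $E/F$, or the identity if $E=F$.

We denote by $r_{(k_1,\dots,k_s)}$ the normalized Jacquet functor from $\GL_{k_1+\dots+k_s}$ to $\prod\GL_{k_i}$, and by $r_k$ the one from $G_n$ to $\GL_k\times G_{n-k}$. The notation $\tau\leqslant r(V)$ means that $\tau$ is an irreducible subquotient of one of these Jacquet modules of $V$. We allow factors of degree $0$.

Jacquet functors are exact and transitive, and they are left adjoint to the induction functors (Frobenius reciprocity). A representation of a Levi subgroup is a direct sum according to the supercuspidal supports of its general linear factors. For $\pi\in\Irr\,\GL$, we have $\pi_1\otimes\dots\otimes\pi_s\leqslant r(\pi)$ if and only if $\tilde\pi_s\otimes\dots\otimes\tilde\pi_1\leqslant r(\tilde\pi)$.

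\subsection{The geometric lemma}\

This subsection states the two cases of \cite[Theorem 5.2]{BZ} that we need.

For a representation $\pi$ of $\GL_k$ and $s\geqslant 1$, let $m_s^*(\pi)$ be the sum of the classes of all $r_{(k_1,\dots,k_s)}(\pi)$ in the $s$-th tensor power of the Grothendieck ring of the general linear groups. This ring is commutative, and by \cite{Z} we have
\begin{equation}\label{hopf}
m_s^*(\pi\times\pi')=m_s^*(\pi)\times m_s^*(\pi').
\end{equation}

The case of classical groups is made explicit in \cite{T}. See \cite{B} and \cite{MT} for even orthogonal, non-split and unitary groups.

\begin{proposition}\label{geometric}
Let $\pi$ be a representation of $\GL_m$ and $\sigma$ a representation of $G_l$. Then $r_k(\pi\rtimes\sigma)$ has a finite filtration indexed by the triples of non-negative integers $(a,b,d)$ with $a+b+d=k$, $a+d\leqslant m$ and $b\leqslant l$. The graded piece of index $(a,b,d)$ is the image of $r_{(a,m-a-d,d)}(\pi)\otimes r_b(\sigma)$ under an exact functor which satisfies
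$$\pi_1\otimes\pi_2\otimes\pi_3\otimes\sigma_1\otimes\sigma_2\mapsto(\pi_1\times\sigma_1\times\tilde\pi_3)\otimes(\pi_2\rtimes\sigma_2).$$
\end{proposition}

\subsection{Multisegments}\label{segments}\

This subsection recalls the two classifications of $\Irr\,\GL$, see \cite{Z} and \cite[Section 2]{LT}.

For $\pi\in\Irr\,\GL$ and $x\in\bbR$, let $\pi[x]=\pi\otimes|\det|^x$. If $\pi\neq\one$, its exponent $e(\pi)$ is the real number such that $\pi[-e(\pi)]$ has a unitary central character. We have $e(\tilde\pi)=-e(\pi)$.

A segment is a set $\Delta=\{\rho,\rho[1],\dots,\rho[k-1]\}$ with $\rho$ supercuspidal and $k\geqslant1$. Its exponent $e(\Delta)$ is the mean of the exponents of its elements. It determines two irreducible representations $Z(\Delta)$ and $L(\Delta)$ with supercuspidal support $\Delta$, and
\begin{equation}\label{segment}
m_2^*(Z(\Delta))=\sum Z(\Delta')\otimes Z(\Delta''),\qquad m_2^*(L(\Delta))=\sum L(\Delta'')\otimes L(\Delta').
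\end{equation}
The sums run over the ways of cutting $\Delta$ into a lower part $\Delta'$ and an upper part $\Delta''$. Either part may be empty, and then it contributes $\one$.

Let $\m=\Delta_1+\dots+\Delta_s$ be a multisegment with $e(\Delta_1)\geqslant\dots\geqslant e(\Delta_s)$. Then $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ has an irreducible socle $Z(\m)$, and $L(\Delta_s)\times\dots\times L(\Delta_1)$ has an irreducible socle $L(\m)$. Both $Z$ and $L$ are bijections from the set of multisegments to $\Irr\,\GL$. They satisfy $\widetilde{Z(\m)}=Z(\tilde\m)$ and $\widetilde{L(\m)}=L(\tilde\m)$, where $\tilde\m$ is obtained by applying $\rho\mapsto\tilde\rho$ to all elements of all segments. Since an irreducible socle lies in every nonzero subrepresentation, we have
\begin{equation}\label{three}
Z(\m)\hookrightarrow Z(\m_+)\times Z(\m_0)\times Z(\m_-),\qquad L(\m)\hookrightarrow L(\m_-)\times L(\m_0)\times L(\m_+).
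\end{equation}

\subsection{Weights}\

This subsection introduces the order by which we compare terms of Jacquet modules.

We fix a real function $c$ on the supercuspidal representations of the groups $\GL_k$, $k\geqslant 1$, such that $c(\rho)+c(\tilde\rho)\leqslant 0$ for all $\rho$. We order $\bbR\times\bbZ$ lexicographically. If $\pi\in\Irr\,\GL$ has supercuspidal support $\rho_1+\dots+\rho_s$, its \emph{weight} is
$$\wt(\pi)=\Big(\sum_{i=1}^s c(\rho_i),\,-\deg\pi\Big)\in\bbR\times\bbZ.$$
The weight is additive under induction and Jacquet functors. The second coordinate ensures that
\begin{equation}\label{strict}
\wt(\pi)\neq 0\quad\text{and}\quad\wt(\pi)+\wt(\tilde\pi)<0\qquad\text{for }\pi\neq\one.
\end{equation}

Let $\alpha\in\Irr\,\GL$ and $\beta\in\Irr\,G$. We say that
\begin{itemize}
\item $\alpha$ is \emph{positive} if $\wt(\alpha_2)\geqslant 0$ for all $\alpha_1\otimes\alpha_2\leqslant r(\alpha)$;
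\item $\alpha$ is \emph{neutral} if $\wt(\alpha_1)\leqslant0$ and $\wt(\tilde\alpha_2)\leqslant 0$ for all $\alpha_1\otimes\alpha_2\leqslant r(\alpha)$;
\item $\beta$ is \emph{reduced} if $\wt(\beta_1)\leqslant 0$ for all $\beta_1\otimes\beta_2\leqslant r(\beta)$.
\end{itemize}
By \eqref{strict}, each of these inequalities is strict unless the factor concerned is $\one$. By \eqref{hopf}, every irreducible subquotient of a product of positive (resp.\ neutral) representations is positive (resp.\ neutral).

For a triple $t=\pi_1\otimes\pi_2\otimes\pi_3$ of elements of $\Irr\,\GL$, we put
$$v(t)=\wt(\pi_1)+\wt(\tilde\pi_3).$$

\begin{lemma}\label{bound}
Let $\alpha\in\Irr\,\GL$ and $t=\pi_1\otimes\pi_2\otimes\pi_3\leqslant r(\alpha)$.\\
(a) If $\alpha$ is positive, then $v(t)\leqslant\wt(\alpha)$, with equality only for $t=\alpha\otimes\one\otimes\one$.\\
(b) If $\alpha$ is neutral, then $v(t)\leqslant 0$, with equality only for $t=\one\otimes\alpha\otimes\one$.\\
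(c) If $\tilde\alpha$ is positive, then $v(t)\leqslant\wt(\tilde\alpha)$, with equality only for $t=\one\otimes\one\otimes\alpha$.
\end{lemma}
\begin{proof}
By transitivity, there are $\gamma,\gamma'\in\Irr\,\GL$ with $\pi_1\otimes\gamma\leqslant r(\alpha)$ and $\gamma'\otimes\pi_3\leqslant r(\alpha)$.

In case (a), we have $\wt(\pi_1)=\wt(\alpha)-\wt(\gamma)\leqslant\wt(\alpha)$, with equality only for $\gamma=\one$. We also have $\wt(\pi_3)\geqslant0$, so $\wt(\tilde\pi_3)\leqslant 0$ by \eqref{strict}. This proves (a).

In case (b), both $\wt(\pi_1)$ and $\wt(\tilde\pi_3)$ are at most $0$, and they vanish only for $\pi_1=\pi_3=\one$.

Finally, (c) is (a) applied to $\tilde\pi_3\otimes\tilde\pi_2\otimes\tilde\pi_1\leqslant r(\tilde\alpha)$.
\end{proof}

\section{Main theorem and proof}

Let $h=(x,-k)\in\bbR\times\bbZ$ with $k\geqslant 0$. A representation $V$ of $G_n$ is \emph{$h$-bounded} if $\wt(\alpha)\leqslant h$ for all $\alpha\otimes\beta\leqslant r(V)$. This property passes to subquotients and extensions. We denote by $J_h(V)$ the direct summand of $r_k(V)$ formed by the constituents $\alpha\otimes\beta$ with $\wt(\alpha)=h$, and we put $J_h(V)=0$ if $k>n$. The functor $J_h$ is exact.

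The representations $\sigma^+,\sigma^0$ and $\pi^+,\pi^0,\pi^-$ in the next statement are defined in Corollary \ref{sigma} and Proposition \ref{right}.

\begin{theorem}\label{main}
Let $\pi\in\Irr\,\GL$, $\sigma\in\Irr\,G$ and $h=\wt(\pi^+)+\wt(\sigma^+)+\wt(\widetilde{\pi^-})$. Then $\pi\rtimes\sigma$ is $h$-bounded, and
$$J_h(\pi\rtimes\sigma)\simeq(\pi^+\times\sigma^+\times\widetilde{\pi^-})\otimes(\pi^0\rtimes\sigma^0).$$
Moreover,\\
(a) $J_h$ gives a multiplicity preserving bijection from the irreducible subquotients $\Pi$ of $\pi\rtimes\sigma$ with $J_h(\Pi)\neq0$ to the irreducible subquotients of the right hand side;\\
(b) every subrepresentation of the right hand side is $J_h(V)$ for some subrepresentation $V$ of $\pi\rtimes\sigma$.
\end{theorem}

\subsection{The left hand side}\

We show that on $h$-bounded representations the functor $J_h$ preserves irreducibility.

\begin{lemma}\label{factors}
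If $V$ is $h$-bounded and $\alpha\otimes\beta$ is an irreducible subquotient of $J_h(V)$, then $\alpha$ is positive and $\beta$ is reduced.
\end{lemma}
\begin{proof}
Let $\alpha_1\otimes\alpha_2\leqslant r(\alpha)$. By transitivity, $\alpha_1\otimes\beta'\leqslant r(V)$ for some $\beta'$. Hence $\wt(\alpha_1)\leqslant h=\wt(\alpha)$, that is, $\wt(\alpha_2)\geqslant 0$.

Let $\beta_1\otimes\beta_2\leqslant r(\beta)$. By transitivity, $\gamma\otimes\beta_2\leqslant r(V)$ for some $\gamma$ with $\alpha\otimes\beta_1\leqslant r(\gamma)$. Hence $h+\wt(\beta_1)=\wt(\gamma)\leqslant h$, that is, $\wt(\beta_1)\leqslant0$.
\end{proof}

\begin{lemma}\label{counit}
Let $X$ be a representation of $\GL_k\times G_l$ all of whose irreducible subquotients have the form $\alpha\otimes\beta$ with $\alpha$ positive of weight $h$ and $\beta$ reduced. Let $i(X)$ be the induced representation of $G_{k+l}$. Then $i(X)$ is $h$-bounded, and the adjunction map $r_k(i(X))\rightarrow X$ restricts to an isomorphism $J_h(i(X))\simeq X$.
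\end{lemma}
\begin{proof}
Suppose first that $X=\alpha\otimes\beta$. By Proposition \ref{geometric}, the general linear factor of any constituent of a Jacquet module of $\alpha\rtimes\beta$ has weight $v(t)+\wt(\beta_1)$, for some triple $t\leqslant r(\alpha)$ and some $\beta_1\otimes\beta_2\leqslant r(\beta)$. By Lemma \ref{bound}(a), this is at most $h$, with equality only for $t=\alpha\otimes\one\otimes\one$ and $\beta_1=\one$. That term contributes $\alpha\otimes\beta$ once. So $\alpha\rtimes\beta$ is $h$-bounded and $J_h(\alpha\rtimes\beta)$ is irreducible.

For general $X$, exactness shows that $i(X)$ is $h$-bounded and that $J_h(i(X))$ has the same length as $X$. The adjunction map is induced by evaluation at the identity, so it is surjective. It vanishes on the summands of weight different from $h$. Hence its restriction to $J_h(i(X))$ is an isomorphism.
\end{proof}

\begin{proposition}\label{left}
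Let $V$ be $h$-bounded.\\
(a) If $V$ is irreducible and $J_h(V)\neq 0$, then $J_h(V)=\alpha\otimes\beta$ is irreducible, and $V$ is the socle of $\alpha\rtimes\beta$. In particular, $J_h(V)$ determines $V$.\\
(b) Every subrepresentation of $J_h(V)$ is $J_h(V')$ for some subrepresentation $V'$ of $V$.
\end{proposition}
\begin{proof}
(a) Let $\alpha\otimes\beta$ be an irreducible quotient of $J_h(V)$. It is also a quotient of $r_k(V)$, so $V\hookrightarrow\alpha\rtimes\beta$ by Frobenius reciprocity. By Lemmas \ref{factors} and \ref{counit}, we have $J_h(\alpha\rtimes\beta)\simeq\alpha\otimes\beta$. By exactness, $J_h(V)\simeq\alpha\otimes\beta$ and $J_h((\alpha\rtimes\beta)/V)=0$.

By Frobenius reciprocity again, $J_h$ is nonzero on every nonzero subrepresentation of $\alpha\rtimes\beta$. Such a subrepresentation cannot embed in $(\alpha\rtimes\beta)/V$, so it contains $V$.

(b) Let $U\subset J_h(V)$ and $X=J_h(V)/U$. The projection $r_k(V)\rightarrow X$ corresponds to a morphism $f:V\rightarrow i(X)$. By Lemmas \ref{factors} and \ref{counit}, we may identify $J_h(i(X))$ with $X$, and then $J_h(f)$ is the projection $J_h(V)\rightarrow X$. Hence $J_h(\ker f)=U$.
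\end{proof}

Applying part (a) with the largest weight that occurs, we obtain the following.

\begin{corollary}\label{sigma}
Let $\sigma\in\Irr\,G$. Among all $\sigma_1\otimes\sigma_2\leqslant r(\sigma)$, exactly one maximizes $\wt(\sigma_1)$, and it occurs with multiplicity one. We denote it by $\sigma^+\otimes\sigma^0$. Then $\sigma^+$ is positive, $\sigma^0$ is reduced, and $\sigma$ is the socle of $\sigma^+\rtimes\sigma^0$.
\end{corollary}

If $\sigma$ is supercuspidal, then $\sigma^+=\one$ and $\sigma^0=\sigma$.

\subsection{The right hand side}\

Both ends of $\pi$ contribute to the general linear factor in Proposition \ref{geometric}. We therefore cut $\pi$ into three parts.

\begin{proposition}\label{right}
Let $\pi\in\Irr\,\GL$. There are unique $\pi^+,\pi^0,\pi^-\in\Irr\,\GL$ such that $\pi^+$ and $\widetilde{\pi^-}$ are positive, $\pi^0$ is neutral, and
$$\pi\hookrightarrow\pi^+\times\pi^0\times\pi^-.$$
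Among all triples $t\leqslant r(\pi)$, the triple $\pi^+\otimes\pi^0\otimes\pi^-$ is the only one that maximizes $v(t)$, and it occurs with multiplicity one.
\end{proposition}
\begin{proof}
The value $v(t)$ depends only on the supercuspidal supports of the factors of $t$. So we can choose a maximizing triple $\pi^+\otimes\pi^0\otimes\pi^-$ which is a quotient of a Jacquet module of $\pi$. Frobenius reciprocity gives the embedding. To check the three conditions, we compare with other triples obtained by transitivity.

If $\alpha_1\otimes\alpha_2\leqslant r(\pi^+)$, then $\alpha_1\otimes\gamma\otimes\pi^-\leqslant r(\pi)$ for some $\gamma$. Maximality gives $\wt(\alpha_1)\leqslant\wt(\pi^+)$, that is, $\wt(\alpha_2)\geqslant0$. So $\pi^+$ is positive.

If $\alpha_1\otimes\alpha_2\leqslant r(\pi^-)$, then $\pi^+\otimes\gamma\otimes\alpha_2\leqslant r(\pi)$ for some $\gamma$. Maximality gives $\wt(\tilde\alpha_1)\geqslant 0$. So $\widetilde{\pi^-}$ is positive.

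If $\alpha_1\otimes\alpha_2\leqslant r(\pi^0)$, then $\gamma\otimes\alpha_2\otimes\pi^-\leqslant r(\pi)$ and $\pi^+\otimes\alpha_1\otimes\gamma'\leqslant r(\pi)$ for some $\gamma,\gamma'$ with $\pi^+\otimes\alpha_1\leqslant r(\gamma)$ and $\alpha_2\otimes\pi^-\leqslant r(\gamma')$. Maximality gives $\wt(\alpha_1)\leqslant0$ and $\wt(\tilde\alpha_2)\leqslant0$. So $\pi^0$ is neutral.

Conversely, take any $\pi^+,\pi^0,\pi^-$ with the properties in the first assertion. By \eqref{hopf} and Lemma \ref{bound}, every triple $t\leqslant r(\pi^+\times\pi^0\times\pi^-)$ satisfies $v(t)\leqslant\wt(\pi^+)+\wt(\widetilde{\pi^-})$. Equality holds only for the term
$$(\pi^+\otimes\one\otimes\one)\times(\one\otimes\pi^0\otimes\one)\times(\one\otimes\one\otimes\pi^-)=\pi^+\otimes\pi^0\otimes\pi^-,$$
which occurs once. By Frobenius reciprocity it occurs in a Jacquet module of $\pi$. This proves the second assertion, and with it the uniqueness.
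\end{proof}

For two choices of $c$, the three parts can be read off from multisegments.

\begin{lemma}\label{identify}
(a) If $c(\rho)=e(\rho)\deg\rho$ and $\pi=Z(\m)$, then $(\pi^+,\pi^0,\pi^-)=(Z(\m_+),Z(\m_0),Z(\m_-))$.\\
(b) If $c(\rho)=-e(\rho)\deg\rho$ and $\pi=L(\m)$, then $(\pi^+,\pi^0,\pi^-)=(L(\m_-),L(\m_0),L(\m_+))$.
\end{lemma}
\begin{proof}
In both cases $c(\rho)+c(\tilde\rho)=0$. If a segment $\Delta$ is cut into a lower part $\Delta'$ and an upper part $\Delta''$, then $e(\Delta')\leqslant e(\Delta)\leqslant e(\Delta'')$ for those parts that are non-empty.

In case (a), a representation $\gamma\neq\one$ has $\wt(\gamma)>0$ if $e(\gamma)>0$, and $\wt(\gamma)<0$ otherwise. By \eqref{segment}, $Z(\Delta)$ is positive for $e(\Delta)>0$ and neutral for $e(\Delta)=0$. These properties pass to irreducible subquotients of products. So $Z(\m_+)$ and $\widetilde{Z(\m_-)}=Z((\tilde\m)_+)$ are positive, and $Z(\m_0)$ is neutral. The claim follows from \eqref{three} and the uniqueness in Proposition \ref{right}.

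In case (b), a representation $\gamma\neq\one$ has $\wt(\gamma)>0$ if $e(\gamma)<0$, and $\wt(\gamma)<0$ otherwise. By \eqref{segment}, $L(\Delta)$ is positive for $e(\Delta)<0$ and neutral for $e(\Delta)=0$. We conclude in the same way.
\end{proof}

\subsection{Connection between the two sides}\

We now apply $J_h$ to the filtration in the geometric lemma.

\begin{proposition}\label{connect}
With the notation of Theorem \ref{main}, $\pi\rtimes\sigma$ is $h$-bounded and
$$J_h(\pi\rtimes\sigma)\simeq(\pi^+\times\sigma^+\times\widetilde{\pi^-})\otimes(\pi^0\rtimes\sigma^0).$$
\end{proposition}
\begin{proof}
Refine the filtration of Proposition \ref{geometric} by composition series of the Jacquet modules of $\pi$ and $\sigma$. Every $r_k(\pi\rtimes\sigma)$ is then filtered by representations
$$(\pi_1\times\sigma_1\times\tilde\pi_3)\otimes(\pi_2\rtimes\sigma_2),$$
where $t=\pi_1\otimes\pi_2\otimes\pi_3\leqslant r(\pi)$ and $\sigma_1\otimes\sigma_2\leqslant r(\sigma)$ are counted with multiplicity. All constituents of the general linear factor of such a piece have weight $v(t)+\wt(\sigma_1)$.

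By Proposition \ref{right} and Corollary \ref{sigma}, this weight is at most $h$. It equals $h$ for exactly one piece, namely the one with $t=\pi^+\otimes\pi^0\otimes\pi^-$ and $\sigma_1\otimes\sigma_2=\sigma^+\otimes\sigma^0$. The projection to the summand of weight $h$ is exact, keeps this piece and annihilates all the others.
\end{proof}

\subsection{Proof of the main theorem}\

\begin{proof}[Proof of Theorem \ref{main}]
The boundedness and the isomorphism are Proposition \ref{connect}. Apply $J_h$ to a composition series of $\pi\rtimes\sigma$. By Proposition \ref{left}(a), each composition factor goes to zero or to an irreducible representation, and non-isomorphic factors with nonzero images have non-isomorphic images. After removing repeated terms we obtain a composition series of the right hand side. This proves (a). Part (b) is Proposition \ref{left}(b).
\end{proof}

\begin{corollary}\label{length}
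For every $c$, we have
$$\ell(\pi\rtimes\sigma)\geqslant\ell(\pi^+\times\sigma^+\times\widetilde{\pi^-})\,\ell(\pi^0\rtimes\sigma^0).$$
If $\pi\rtimes\sigma$ is irreducible, semisimple or multiplicity free, then $\pi^+\times\sigma^+\times\widetilde{\pi^-}$ and $\pi^0\rtimes\sigma^0$ have the same property.
\end{corollary}
\begin{proof}
The length of an external tensor product is the product of the lengths, so the inequality and the assertions on irreducibility and multiplicities follow from Theorem \ref{main}(a). By the same statement, $J_h$ sends a direct sum of irreducible subquotients of $\pi\rtimes\sigma$ to a semisimple representation. Finally, if an external tensor product of two nonzero representations is semisimple, then so are its factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
Take $c(\rho)=e(\rho)\deg\rho$. By Lemma \ref{identify}(a), we have $\pi^+=\pi_+$, $\pi^0=\pi_0$ and $\widetilde{\pi^-}=\tilde\pi_+$. So the inequality is that of Corollary \ref{length}. Since the Grothendieck ring is commutative and induction is exact, $\ell(\pi_+\times\sigma^+\times\tilde\pi_+)\geqslant\ell(\pi_+\times\tilde\pi_+)$. This gives the last assertion.
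\end{proof}

\begin{remark}
By Lemma \ref{identify}(b), the irreducibility of $L(\m)\rtimes\sigma$ also implies that of $L(\m_+)\times L((\tilde\m)_+)$. This condition does not follow from the one in Corollary \ref{answer}. Let $\rho=\tilde\rho$, $\Delta=\{\rho[-\frac12],\rho[\frac12],\rho[\frac32]\}$ and $\pi=Z(\Delta)\times\rho[\frac32]$. Then $\pi$ is irreducible and $\pi_+\times\tilde\pi_+=\pi$. On the other hand, $\pi=L(\m)$ with $\m=\{\rho[-\frac12]\}+\{\rho[\frac12]\}+2\{\rho[\frac32]\}$, and
$$L(\m_+)\times L((\tilde\m)_+)=Z(\{\rho[\tfrac12],\rho[\tfrac32]\})\times\rho[\tfrac32]\times\rho[\tfrac12]$$
is reducible.
\end{remark}

\subsection{Arbitrary reductive groups}\

The two weights of Lemma \ref{identify} make sense for any connected reductive group $G$ over $F$. In this subsection we prove the corresponding formula.

Fix a minimal parabolic subgroup of $G$ and a maximal split torus in it. Let $\fa$ be the real span of the characters of this torus, with a scalar product invariant under the Weyl group $W$. For a standard Levi subgroup $M$, let $\Phi_M$, $\Sigma_M$ and $W_M$ be its roots, simple roots and Weyl group, and let $\fa_M=\Sigma_M^\perp$. We write $\mu'\leqslant_M\mu$ if $\mu-\mu'$ is a non-negative combination of $\Sigma_M$. Induction and Jacquet functors between standard Levi subgroups are denoted by $i^M_{M'}$ and $r^M_{M'}$.

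An irreducible representation $\tau$ of $M$ has an exponent $e(\tau)\in\fa_M$, given by the absolute value of its central character. Fix a sign $\epsilon$. For a representation $V$ of $M$, let $\mathcal E(V)$ be the set of all $\epsilon e(\tau)$, where $\tau$ is a supercuspidal irreducible subquotient of some $r^M_{M'}(V)$. If $V$ is irreducible, then $\mathcal E(V)$ is non-empty and all its elements project orthogonally to $\epsilon e(V)\in\fa_M$.

Let $\mu\in\fa$ be $M$-dominant. We say that $V$ is \emph{$\mu$-bounded} if $\eta\leqslant_M\mu$ for all $\eta\in\mathcal E(V)$. A standard Levi subgroup $M'\subset M$ is \emph{$\mu$-regular} if $\Sigma_{M'}$ contains every $\beta\in\Sigma_M$ with $(\beta,\mu)=0$. For such $V$ and $M'$, let $J^M_{M',\mu}(V)$ be the summand of $r^M_{M'}(V)$ formed by the constituents $\tau$ such that $\epsilon e(\tau)$ is the projection of $\mu$ to $\fa_{M'}$. By the linear independence of $\Sigma_M$, this condition holds if and only if one, or equivalently every, $\eta\in\mathcal E(\tau)$ satisfies $\eta\leqslant_{M'}\mu$.

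\begin{theorem}\label{general}
Let $\mu$ be $M$-dominant, $\nu$ the dominant element of $W\mu$, and $L$ a $\nu$-regular standard Levi subgroup of $G$. Let $w$ be the shortest element of $W$ with $w\mu\in W_L\nu$, and put $M'=M\cap w^{-1}Lw$.\\
(a) The Levi subgroup $M'$ is standard and $\mu$-regular. If $V$ is a $\mu$-bounded representation of $M$, then $i^G_M(V)$ is $\nu$-bounded and
$$J^G_{L,\nu}(i^G_M(V))\simeq i^L_{wM'w^{-1}}(w\cdot J^M_{M',\mu}(V)).$$
(b) If $\Pi$ is an irreducible $\nu$-bounded representation of $G$, then $J^G_{L,\nu}(\Pi)$ is zero or irreducible. In the latter case it determines $\Pi$.
\end{theorem}
\begin{proof}
(a) The stabilizer of $\nu$ lies in $W_L$. So the elements $x$ with $x\mu\in W_L\nu$ form one coset $W_Lw$, and $w^{-1}$ sends the positive roots of $L$ to positive roots. Every element of $W_L\nu$ has positive scalar product with every positive root outside $\Phi_L$.

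Let $\beta\in\Sigma_M$. Then $(w\beta,w\mu)=(\beta,\mu)\geqslant0$. If $w\beta\notin\Phi_L$, it follows that $w\beta>0$ and $(\beta,\mu)>0$. If $w\beta\in\Phi_L$, then $w\beta>0$ by the property of $w^{-1}$. Thus $w$ is the shortest element of $W_LwW_M$. Hence $M'$ and $wM'w^{-1}$ are standard, $\Sigma_{M'}=\{\beta\in\Sigma_M\mid w\beta\in\Phi_L\}$, and $M'$ is $\mu$-regular.

By the geometric lemma \cite[Section 2.12]{BZ}, $r^G_Li^G_M(V)$ is filtered by the representations
$$V_x=i^L_{L\cap xMx^{-1}}\big(x\cdot r^M_{M\cap x^{-1}Lx}(V)\big),$$
where $x$ runs over the shortest representatives of $W_L\backslash W/W_M$. Properly induced representations have no supercuspidal subquotients. So the same lemma, applied to all standard Levi subgroups, shows that every element of $\mathcal E(i^G_M(V))$ is $x\eta$ with $\eta\in\mathcal E(V)$ and $x\Sigma_M>0$. Since
$$x\eta\leqslant_Gx\mu\leqslant_G\nu,$$
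the representation $i^G_M(V)$ is $\nu$-bounded.

Choose a dominant $\omega$ such that the simple roots orthogonal to $\omega$ are those of $L$. Let $\tau$ be a constituent of $r^M_{M\cap x^{-1}Lx}(V)$ and $\eta\in\mathcal E(\tau)$. The part of $V_x$ induced from $\tau$ belongs to $J^G_{L,\nu}$ if and only if $(x\eta,\omega)=(\nu,\omega)$. By the two inequalities above, this means
$$(x\mu,\omega)=(\nu,\omega)\quad\text{and}\quad(x(\mu-\eta),\omega)=0.$$
As $\nu$ and $\omega$ are dominant, the maximum of $(\cdot,\omega)$ on $W\nu$ is attained exactly on $W_L\nu$. So the first equation says that $x=w$. The second then says that $\eta\leqslant_{M'}\mu$, that is, $\tau$ belongs to $J^M_{M',\mu}(V)$. This proves (a).

(b) Suppose that $J^G_{L,\nu}(\Pi)\neq0$, and let $\tau$ be an irreducible quotient of it. Then $\tau$ is a $\nu$-bounded representation of $L$, and $\Pi\hookrightarrow i^G_L(\tau)$. Part (a), with $M=L$ and $\mu=\nu$, gives $J^G_{L,\nu}(i^G_L(\tau))\simeq\tau$. By exactness, $J^G_{L,\nu}(\Pi)\simeq\tau$, and $\Pi$ is the only composition factor of $i^G_L(\tau)$ which is not annihilated.
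\end{proof}

Now let $\sigma$ be any irreducible representation of $M$. By the Langlands classification \cite[Chapter XI]{BW}, $\sigma$ is the socle of some $i^M_{M_1}(\tau)$, where $\tau$ is essentially tempered and $\mu=-e(\tau)$ satisfies $(\beta,\mu)>0$ for all $\beta\in\Sigma_M\setminus\Sigma_{M_1}$. Every $\mu$-regular $M'$ contains $M_1$. We denote by $\sigma_{M'}$ the socle of $i^{M'}_{M_1}(\tau)$, which is irreducible by the same classification.

\begin{corollary}
For $\nu,L,w,M'$ as in Theorem \ref{general}, we have
$$\ell(i^G_M(\sigma))\geqslant\ell\big(i^L_{wM'w^{-1}}(w\cdot\sigma_{M'})\big).$$
\end{corollary}
\begin{proof}
Take $\epsilon=-1$. Casselman's criterion for temperedness says that $\tau$ is $\mu$-bounded. By Theorem \ref{general}(a) for the group $M$, the representation $\sigma$ is $\mu$-bounded. It embeds in $i^M_{M'}(\sigma_{M'})$, since the latter is a nonzero subrepresentation of $i^M_{M_1}(\tau)$. By Frobenius reciprocity, $\sigma_{M'}$ is a quotient of $J^M_{M',\mu}(\sigma)$, so the two are equal by Theorem \ref{general}(b) for $M$. The inequality follows by applying the exact functor $J^G_{L,\nu}$ to a composition series of $i^G_M(\sigma)$, and using both parts of Theorem \ref{general}.
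\end{proof}

\end{document}
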